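\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Q{\mathbb{Q}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\fL{\mathfrak{L}}
\def\fJ{\mathfrak{J}}
\def\fK{\mathfrak{K}}
\def\fs{\mathfrak{s}}
\def\D{\mathrm{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp results on mutation]{Sharp results on mutation, link concordance and the Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a mutant of a slice link has nonvanishing Milnor invariants, and hence is not concordant to a sublink of a homology boundary link. The first nonvanishing invariants can have weight $q$ if and only if $q=6$ or $q\ge8$. For self-mutation the possible weights are $9$ and all $q\ge11$. Each of these weights is realized by positive mutation of a ribbon link, and we find all possible values of the invariants up to a scalar. For two-component links, self-mutation preserves all invariants of weight less than $9$, which answers a question of Cha. We also show that every mutant of a boundary link is a sublink of a homology boundary link, while this fails for ribbon homology boundary links.
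\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that a sphere $S\subset S^3$ crosses a link $L$ transversally in four points, and call the two balls that it bounds $B_1$ and $B_2$. A half turn of $B_2$ which interchanges the four points in pairs changes $L$ into a \emph{mutant} $L^*$. The mutation is \emph{positive} if it respects the orientation of $L$. Following Cha~\cite{Cha}, we speak of \emph{self-mutation} if $S$ meets one component and of \emph{bi-mutation} if it meets two. There are three types of bi-mutation. Type $F$ is the positive one, type $R$ interchanges the two points on each component, and type $FR$ is their composition. We orient and order $L^*$ so that it agrees with $L$ in one of the balls.

Mutants are difficult to separate up to concordance. Kirk and Livingston separated positive mutant knots with Casson--Gordon invariants~\cite{KL}. For links, Cha and Ko found positive mutants of ribbon links which are not concordant to boundary links~\cite{CK}. Aceto, Kim, Park and Ray found nonslice pretzel links with ribbon mutants~\cite{AKPR}.

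Recall that a \emph{boundary link} is one whose components bound disjoint Seifert surfaces. More generally, an $m$-component link is a \emph{homology boundary link} if its group maps onto a free group of rank $m$. Let $\nu(L)$ be the least weight (length of the index) of a nonvanishing Milnor invariant $\bar\mu_L(I)$, with $\nu(L)=\infty$ if there is none. This is a concordance invariant, and it is infinite for sublinks of homology boundary links. Ionin, Ivanov, Kuzminskiy and Mikhailov have recently shown that, conversely, a link with $\nu=\infty$ is concordant to such a sublink~\cite[Theorem~F(i)]{IIKM}. None of our proofs uses their theorem.

The main theorem of~\cite{Cha} says that a positive mutant of a slice link need not be concordant to a sublink of a homology boundary link. The examples there are bi-mutants with $\nu$ any even number at least $6$, and one self-mutant with $\nu=9$. Cha also proved that mutation of two-component links preserves the invariants of weight less than $6$. He asked whether $9$ is the least weight affected by self-mutation, and conjectured that a certain family of self-mutants has every odd weight from $9$ on. He also left open the least weight for type $R$. Our first result gives the exact range in each case.

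\begin{thm}\label{thm:main}
For $m\ge2$ and a finite $q\ge2$, the following are equivalent.
\begin{enumerate}
\item Some $m$-component link $L$ with $\nu(L)>q$ has a mutant $L^*$ with $\nu(L^*)=q$.
\item Some $m$-component ribbon link has a positive mutant $L^*$ with $\nu(L^*)=q$.
\item $q=6$ or $q\ge8$.
\end{enumerate}
If only self-mutation is allowed, the same holds with \textup{(3)} replaced by ``$q=9$ or $q\ge11$''. If only bi-mutation of type $R$ is allowed, and ``positive'' is omitted, it holds with \textup{(3)} replaced by ``$q$ is odd and $q\ge9$''.
\end{thm}

In particular, all the weights predicted by Cha occur, although we do not analyze his particular family. There are also two gaps, at $7$ for mutation and at $10$ for self-mutation. By~\cite[Section~4]{Cha}, zero surgery on our self-mutants gives, for $q=9$ and every $q\ge11$, closed $3$-manifolds related by genus two mutations whose lower central quotients first differ at the $q$-th term.

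Theorem~\ref{thm:main} follows from a description of the invariants themselves. Write $\tr$ for the class of a noncommutative polynomial modulo cyclic permutation of its monomials. Let $\cT$ be the rational span of the classes $\tr(uv)$, where $u$ and $v$ are Lie polynomials. If $\nu(L)=q$, the invariants of weight $q$ are recorded by
\[
\theta(L)=\frac1q\sum\bar\mu_L(i_1\cdots i_q)\tr(X_{i_1}\cdots X_{i_q})\in\cT .
\]
For two variables $X,U$, let $\cT_{j,k}$ be the part of $\cT$ of degree $j$ in $X$ and degree $k$ in $U$. Put
\[
\epsilon_F(j,k)=(-1)^k,\qquad \epsilon_R(j,k)=(-1)^{j+k},\qquad \epsilon_{FR}(j,k)=(-1)^j,
\]
and let $\cT^\tau$ be the sum of the $\cT_{j,k}$ with $j+k\ge3$ and $\epsilon_\tau(j,k)=-1$.

\begin{thm}\label{thm:values}
Let $L^*$ be a mutant of $L$ with $\nu(L^*)<\nu(L)$.
\begin{enumerate}
\item For a bi-mutation of type $\tau$ on the components $i$ and $j$,
\[
\theta(L^*)=t(X_i+X_j,\,X_i-X_j)\quad\text{with } t\in\cT^\tau .
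\]
\item For a self-mutation on the component $i$,
\[
\theta(L^*)=t(X_i,[X_i,g])\quad\text{with } t\in\cT^\tau ,
\]
where $g$ is a homogeneous Lie polynomial in $X_1,\ldots,X_m$. Here $\tau=F$ if the mutation is positive, and $\tau=R$ or $FR$ otherwise.
\end{enumerate}
Conversely, every nonzero homogeneous element of one of these forms has a nonzero multiple which equals $\theta(L^*)$ for a mutant, of the corresponding kind, of a ribbon link.
\end{thm}

We do not determine which multiples occur. For two components, the lower bound $9$ holds without any vanishing hypothesis.

\begin{thm}\label{thm:eight}
For two-component links, self-mutation and bi-mutation of type $R$ preserve all $\bar\mu$-invariants of weight at most $8$. For self-mutation, $L^*$ is oriented to agree with $L$ in the ball containing the other component.
\end{thm}

We can also say exactly which mutations produce nonvanishing invariants. If $B_2$ contains no closed component of $L$, then $T=L\cap B_2$ is a $2$-string link, and the mutation replaces it by a rotated copy $T^\tau$. Let $a,b$ be the meridians at the bottom of $T$, and let $\varphi_T$ be its Artin automorphism (see Section~\ref{sec:bi}).

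\begin{thm}\label{thm:criterion}
Suppose that $\nu(L)=\infty$. If $B_2$ contains no closed component, then $\nu(L^*)=\infty$ if and only if either $\varphi_{T^\tau}=\varphi_T$, or $a=b$ in every nilpotent quotient of $\pi_1(S^3-L)$. In general, $\nu(L^*)=\infty$ if and only if $\nu=\infty$ for both sublinks of $L^*$ obtained by deleting the closed components in one of the two balls.
\end{thm}

Combined with~\cite{IIKM}, this characterizes the mutants of slice links which are concordant to sublinks of homology boundary links. Our last result shows how far the hypothesis ``slice'' in Cha's theorem can be strengthened.

\begin{thm}\label{thm:boundary}
\begin{enumerate}
\item Every mutant of an $m$-component boundary link is a sublink of an $(m+1)$-component homology boundary link.
\item The pretzel link $P(2,3,-3,-2)$ is a ribbon homology boundary link, and its positive mutant $P(2,3,-2,-3)$ has $\nu=6$.
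\end{enumerate}
\end{thm}

The extra component in (1) cannot be dispensed with; see the example recalled in the introduction of~\cite{CK}. The mutant in (2) is among the nonslice links of~\cite{AKPR}.

Section~\ref{sec:bi} sets up the algebra and treats bi-mutation. Self-mutation is treated in Section~\ref{sec:self}. There the meridians $a$ and $b$ are conjugate, so their difference has degree at least two, and we filter Artin automorphisms accordingly. Theorem~\ref{thm:boundary} is proved in Section~\ref{sec:boundary}. As in~\cite{Cha}, all our ribbon links are made from a string link and its mirror image.

\section{Bi-mutation and the $\bar\mu$-invariants}\label{sec:bi}

We first fix notation. Let $\cU=\Q\langle\langle X_1,\ldots,X_m\rangle\rangle$, let $\fL\subset\cU$ be the space of Lie series, and put $\Gamma=\Gamma(x_1,\ldots,x_m)=\exp\fL$, where $x_i=\exp X_i$. Let $\Gamma_q$ consist of the exponentials of series with no terms of degree less than $q$. The $x_i$ generate a free group $\Pi$ with Malcev completion $\Gamma$, and $\Pi\cap\Gamma_q$ is the lower central subgroup $\Pi_q$. The Malcev completion of a group $G$ is denoted by $\widehat G$. The \emph{leading term} of $\gamma\in\Gamma$, $\gamma\ne1$, is the lowest degree part of $\log\gamma$.

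We write $f\cdot V$ for the adjoint action of $f\in\cU$ on $V\in\fL$. The antipode $f\mapsto f^\dagger$ is the anti-automorphism with $X_i^\dagger=-X_i$. It satisfies
\begin{equation}\label{eq:adjoint}
V^\dagger=-V,\qquad \tr\big((f\cdot V)W\big)=\tr\big(V(f^\dagger\cdot W)\big)\qquad(V,W\in\fL).
\end{equation}
If $g=\sum g^jX_j$ is a Lie polynomial, with $g^j\in\cU$, then moving $X_j$ in the direction $V$ changes $g$ by $g^j\cdot V$ to first order. This follows by induction on brackets.

Let $G$ be the group of a link $L$, with chosen meridians $x_i$. They generate each $G/G_q$. If a word $w_j$ represents the $j$-th longitude in $G/G_q$, then the coefficients of its Magnus expansion represent the invariants $\bar\mu(Ij)$ of weight at most $q$. These invariants are unchanged by cyclic permutation of the index. Moreover, the following are equivalent~\cite{Mil}:
\begin{itemize}
\item $\nu(L)>q$;
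\item the longitudes lie in $G_q$;
\item $\Pi/\Pi_{q+1}\to G/G_{q+1}$ is an isomorphism;
\item some homomorphism $G\to\Gamma/\Gamma_{q+1}$ sends the chosen meridians to the $x_i$.
\end{itemize}

The space $\cT$ is the familiar space of tree diagrams (compare~\cite{HM,AT}). Define the cyclic derivative $\partial_j\theta$ by requiring that moving $X_j$ in the direction $V$ changes $\theta$ by $\tr(V\partial_j\theta)$. For $\theta\in\cT$ it is a Lie polynomial, by~\eqref{eq:adjoint}. In degree $q$, the map $\theta\mapsto(\partial_j\theta)_j$ is an isomorphism of $\cT$ onto the space of tuples $(\lambda_j)$ of Lie polynomials of degree $q-1$ with
\begin{equation}\label{eq:cyclic}
\textstyle\sum_j[X_j,\lambda_j]=0 .
\end{equation}
Indeed, \eqref{eq:cyclic} says that $\sum X_j\lambda_j$ is cyclically invariant, so the inverse is $\frac1q\tr\sum X_j\lambda_j$. If $\nu(L)=q$, then $\partial_j\theta(L)$ is the part of $\log w_j$ of degree $q-1$.

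\begin{lem}\label{lem:dim}
If $\cT_{j,k}$ is a nonzero summand of $\cT^\tau$, then $j,k\ge3$ and $j+k\ne7$. The space $\cT_{j,3}$ is nonzero for $j=3$ and for all $j\ge5$.
\end{lem}

\begin{proof}
Let $N(j,k)$ be the dimension of the free Lie algebra on $X,U$ in bidegree $(j,k)$. By~\eqref{eq:cyclic},
\[
\dim\cT_{j,k}=N(j-1,k)+N(j,k-1)-N(j,k).
\]
Witt's formula gives $N(j,0)=0$ for $j\ge2$, $N(j,1)=1$, $N(j,2)=\lfloor(j+1)/2\rfloor$ and $N(j,3)=\lfloor(j+1)(j+2)/6\rfloor$. Suppose that $j+k\ge3$. Then $\cT_{j,k}=0$ if $k\le1$, or if $k=2$ and $j$ is odd. The same holds with $j$ and $k$ interchanged. If $j$ and $k$ are both even, then $\epsilon_\tau(j,k)=1$. This gives $j,k\ge3$. Finally,
\[
\dim\cT_{j,3}=\lfloor(j+1)/2\rfloor-\lfloor(j+2)/3\rfloor,
\]
which is zero for $j=4$ and positive for $j=3$ and $j\ge5$.
\end{proof}

Now let $T\subset D^2\times[0,1]$ be a $2$-string link, oriented upwards. Let $a,b$ be its bottom meridians, with $c=ab$ representing $\partial D^2$. Let $a',b'$ be its top meridians, based by a vertical arc in $\partial D^2\times[0,1]$. By Stallings' theorem~\cite{Sta}, the completed group of $T$ is $\Gamma(a,b)$. The \emph{Artin automorphism} is given by $\varphi_T(a)=a'$ and $\varphi_T(b)=b'$. It conjugates $a$ and $b$ by their longitudes and fixes $c$. The assignment $T\mapsto\varphi_T$ is multiplicative, and the mirror image $\overline T$ of $T$ in a horizontal plane has $\varphi_{\overline T}=\varphi_T^{-1}$; see~\cite{HL}.

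Put $A=\log a$ and $B=\log b$. Then $\log\varphi_T$ belongs to the Lie algebra $\fs$ of derivations $\xi$ such that
\[
\xi(A)=[\alpha,A],\qquad \xi(B)=[\beta,B],\qquad \xi(\log c)=0
\]
for some Lie series $\alpha,\beta$. By~\eqref{eq:cyclic}, the lowest order part of a nonzero $\xi\in\fs$ is $A\mapsto[\partial_At,A]$, $B\mapsto[\partial_Bt,B]$ for a homogeneous $t\in\cT$. In degree two we take $t$ to be a multiple of $\tr(AB)$. We call $t$ the \emph{leading term} of $\xi$. If $\xi=\log\varphi_T$, the closure of $T$ has $\nu=\deg t$ and $\theta=\pm t$. If $\varphi_T=1$, it has $\nu=\infty$.

By the realization theorem for Milnor invariants~\cite{Orr,HL}, every such $t$ has a positive multiple which is the leading term of some $\log\varphi_T$. Thus, modulo any given order, the $\varphi_T$ form a subgroup of the rational unipotent group $\exp\fs$ whose logarithms span $\fs$. Such a subgroup contains a positive power of every element. This gives the following statement.
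\begin{equation}\label{eq:realize}
\parbox{.85\textwidth}{For $\xi\in\fs$ and any given order, there are an integer $n>0$ and a string link $T$ such that $\log\varphi_T$ agrees with $n\xi$ to that order.}
\end{equation}

Let $T^F$ be the result of a half turn of $T$ about the vertical axis. Let $T^R$ be the result of a half turn about the horizontal axis through the two strands of the trivial string link, reoriented upwards. Put $T^{FR}=(T^F)^R$. The next lemma diagonalizes these operations.

\begin{lem}\label{lem:involutions}
The Lie algebra of $\Gamma(a,b)$ has free generators $X=\frac12\log c$ and $U$ with the following properties.
\begin{enumerate}
\item $U\equiv A-B$ modulo commutators, and $U$ lies in the closed ideal generated by $A-B$.
\item Define involutions by $s(X,U)=(X,-U)$ and $r(X,U)=(-X,-U)$. Put $\xi^F=s\xi s$, $\xi^R=-r\xi r$ and $\xi^{FR}=(\xi^F)^R$. These operations preserve $\fs$, and $\log\varphi_{T^\tau}=(\log\varphi_T)^\tau$.
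\end{enumerate}
\end{lem}

\begin{proof}
A half twist of the disk induces $\sigma(a)=aba^{-1}$, $\sigma(b)=a$. The reflection of the disk in the line through the two punctures induces $r(a)=a^{-1}$, $r(c)=c^{-1}$. Hence $\varphi_{T^F}=\sigma\varphi_T\sigma^{-1}$ and $\varphi_{T^R}=r\varphi_T^{-1}r$. Moving the base point along $\partial D^2$ does not affect these formulas, because conjugation by any rational power of $c$ commutes with $\varphi_T$.

We have $\sigma^2=\Ad_c$ and $r\sigma r=\sigma^{-1}$. Therefore $s=\Ad_{c^{-1/2}}\circ\sigma$ is an involution which commutes with $r$, and $\varphi_{T^F}=s\varphi_Ts$. Put $U=A-s(A)$. Since $s(A)$ is conjugate to $B$, property (1) holds, and $X,U$ are free generators. They have the stated eigenvalues because $r(A)=-A$. Finally, $s$ and $r$ permute the conjugacy classes of $\pm A$ and $\pm B$, so the operations preserve $\fs$.
\end{proof}

On leading terms we use the linear coordinates $X=(A+B)/2$ and $U=A-B$. The operation $F$ acts by $t(A,B)\mapsto t(B,A)$, and $R$ acts by $(-1)^{\deg t}$. Thus $\tau$ acts on $\cT_{j,k}$ by $\epsilon_\tau(j,k)$.

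A two-component link with a Conway sphere meeting both components is the closure of a product $T_1T_2$. Its bi-mutant $L^\tau$ of type $\tau$ is the closure of $T_1T_2^\tau$.

\begin{lem}\label{lem:bi}
Put $\xi=\log\varphi_{T_2}$ and $\zeta=\xi^\tau-\xi$. If $\zeta=0$, then $L$ and $L^\tau$ have the same $\bar\mu$-invariants. Otherwise the leading term $t$ of $\zeta$ lies in $\cT^\tau$, and the invariants of weight less than $d=\deg t$ agree. If also $\nu(L)>d$, then $\nu(L^\tau)=d$ and $\theta(L^\tau)=\pm t$.
\end{lem}

\begin{proof}
We have $\zeta^\tau=-\zeta$, and $\tr(AB)$ is fixed by $\tau$. Hence $t\in\cT^\tau$. Moreover
\[
\varphi_{T_1T_2^\tau}=\varphi_{T_1T_2}\exp(-\xi)\exp(\xi+\zeta),
\]
and the logarithm of the product of the last two factors has leading term $t$. So the longitudes of the two string links agree modulo $\Gamma_{d-1}$, and differ in degree $d-1$ by the derivatives of $\pm t$. They represent the longitudes of the closures.
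\end{proof}

We now prove the statements about bi-mutation. Suppose that $\nu(L)>q=\nu(L^*)$, with any number of components. By~\cite[Theorem~1.3]{Cha}, if an index $I$ involves a component disjoint from $S$, then $\bar\mu_L(I)$ and $\bar\mu_{L^*}(I)$ agree modulo the greatest common divisor of their indeterminacies, for a suitable orientation and order. In weight $q$ both indeterminacies are zero. So $\theta(L^*)$ involves only the two components which meet $S$, and we may delete the others. Lemma~\ref{lem:bi} then gives Theorem~\ref{thm:values}(1). It also gives Theorem~\ref{thm:criterion} for bi-mutation, where $a$ and $b$ already differ in homology.

Conversely, let $t\in\cT^\tau$ be nonzero and homogeneous. Choose $T$ such that $\log\varphi_T$ has leading term $nt$ with $n>0$. The closure of $\overline TT$ is a ribbon link, and its mutant has $\theta=\pm2nt$. Further components can be added as split unknots.

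The weights which occur for type $\tau$ are therefore the degrees in which $\cT^\tau$ is nonzero. By Lemma~\ref{lem:dim} they are at least $6$ and different from $7$. For type $F$, the spaces $\cT_{j,3}$ provide $6$ and every $q\ge8$. For type $R$ the degrees are odd, hence at least $9$, and the spaces $\cT_{j,3}$ with $j\ge6$ even provide all of these. This proves Theorem~\ref{thm:main} for bi-mutation. By Lemma~\ref{lem:bi} it also proves Theorem~\ref{thm:eight} for type $R$.

We remark that the example of weight $10$ for type $R$ proposed in~\cite[Section~2]{Cha} cannot be correct as stated. By~\eqref{eq:adjoint} and cyclic symmetry, reversing the index multiplies a first nonvanishing invariant of weight $q$ by $(-1)^q$. The theorems stated in the introduction of~\cite{Cha} do not depend on that example.

\section{Self-mutation and the $\bar\mu$-invariants}\label{sec:self}

Fix $e\ge2$. Define the \emph{$e$-degree} on the Lie algebra of $\Gamma(a,b)$, and on $\cT$, by giving $X$ degree $1$ and $U$ degree $e$. The $e$-degree of a series is that of its lowest part. In the first lemma and the paragraph after it, dots denote terms of higher $e$-degree.

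Let $\fJ$ be the closed ideal generated by $U$. By Lemma~\ref{lem:involutions}(1) it is also generated by $A-B$. Hence
\[
A=X+\tfrac12U+\cdots,\qquad B=X-\tfrac12U+\cdots,
\]
where the omitted terms have $e$-degree greater than $e$. Note that $\ad X$ is injective on $\fJ$.

\begin{lem}\label{lem:weighted}
For every nonzero $\zeta\in\fs$ there is a unique nonzero $t\in\bigoplus_{k\ge2}\cT_{j,k}$, homogeneous for the $e$-degree, such that
\[
\zeta(A)=[\partial_Ut,X]+\cdots,\qquad \zeta(U)=2[\partial_Ut,X]+\cdots .
\]
We call it the \emph{$e$-leading term} of $\zeta$. Every such $t$ occurs. If $\zeta^\tau=-\zeta$, then $t\in\cT^\tau$. If $\xi$ has $e$-leading term $t\in\cT^\tau$, then $\xi^\tau-\xi$ has $e$-leading term $-2t$.
\end{lem}

\begin{proof}
Write $\zeta(A)=[\alpha,A]$ and $\zeta(B)=[\beta,B]$. After subtracting multiples of $A$ and $B$, we may take $\alpha,\beta\in\fJ$. The condition $\zeta(ab)=0$ reads
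\[
(\Ad_a-1)(\alpha-\beta)+(\Ad_c-1)\beta=0 .
\]
Put $E=\exp(\ad X)$, so that $\Ad_c=E^2$. Make the invertible change of unknowns $\ell=\alpha-\beta$, $\ell'=\beta+(1+E)^{-1}\ell$. The condition becomes
\begin{equation}\label{eq:special}
(\Ad_a-E)\ell+(E^2-1)\ell'=0 .
\end{equation}
Here $\Ad_a-E=\frac12\ad U+\cdots$ and $E^2-1=2\ad X+\cdots$. Since $\zeta\ne0$, we have $\ell\ne0$. Let $\ell_0$ be its lowest part, of $e$-degree $n$. By~\eqref{eq:special}, $\ell'$ has $e$-degree at least $n+e-1$, and its part $\ell_0'$ of that degree satisfies
\[
\tfrac12[U,\ell_0]+2[X,\ell_0']=0 .
\]
By~\eqref{eq:cyclic}, there is $t\in\cT$ of $e$-degree $n+e$ with $\partial_Ut=\frac12\ell_0$ and $\partial_Xt=2\ell_0'$. Both derivatives lie in $\fJ$, so $t$ has no terms with $k\le1$. Since $e\ge2$, we get $\alpha=\frac12\ell_0+\cdots$ and $\beta=-\frac12\ell_0+\cdots$. This gives the formula for $\zeta(A)$. It also gives the formula for $\zeta(U)$, because $\zeta(X)=0$ and $A-B=U+\cdots$. Uniqueness holds because $\partial_Ut$ determines $t$.

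Conversely, the derivatives of a given $t$ solve~\eqref{eq:special} to lowest order. The lowest part of any error has the form $[U,V]+[X,W]$. It can therefore be removed by corrections to $\ell$ and $\ell'$ of higher $e$-degree. Repeating this gives an exact solution.

Finally, by Lemma~\ref{lem:involutions}, $\xi^\tau(U)$ is obtained from $\xi(U)$ by multiplying its part of bidegree $(j+1,k-1)$ by $\epsilon_\tau(j,k)$. This is the bidegree of $[\partial_Ut,X]$ for $t\in\cT_{j,k}$. The last two assertions follow.
\end{proof}

Suppose that $\varphi_{T^\tau}\ne\varphi_T$. Put $\xi=\log\varphi_T$, and let $t\in\cT^\tau$ be the $e$-leading term of $\zeta=\xi^\tau-\xi$. Call its $e$-degree $d$. By Lemma~\ref{lem:dim},
\begin{equation}\label{eq:d}
d\ge3e+3 .
\end{equation}
The derivations $\xi$ and $\zeta$ kill $X$ and raise the $e$-degree. So the lowest part of $\exp(\xi+\zeta)A-\exp(\xi)A$ is that of $\zeta(A)$, and
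\begin{equation}\label{eq:defect}
\log\big(\varphi_{T^\tau}(a)\varphi_T(a)^{-1}\big)=[\partial_Ut,X]+\cdots .
\end{equation}
This has $e$-degree $d-e+1$. We also note that $\log(\varphi_T(a)a^{-1})$ has $e$-degree at least $e+1$ for every $T$.

Now let $S$ meet only one component of $L$. Identify $B_2$ with $D^2\times[0,1]$ so that both of its arcs run upwards and the mutation is one of the three half turns. The mutation is positive exactly when $\tau=F$. Let $a,b,a',b'$ be the four meridians on $S$, as before. Since the four arcs form a single component, one arc in $B_1$ has the meridians $a'$ and $b$, and the other has $b'$ and $a$. Suppose that $B_1$ contains $n$ closed components. Our commutator convention is $[u,v]=uvu^{-1}v^{-1}$.

\begin{lem}\label{lem:tangle}
For suitable meridians $y_1,\ldots,y_n$ of the closed components in $B_1$, the group $\Phi=\Gamma(a,b,y_1,\ldots,y_n)$ maps onto the completion of $\pi_1(B_1-L)$. There are $p,p',\lambda_1,\ldots,\lambda_n$ in the closure of the free group in $\Phi$ such that $pbp^{-1}$, $p'ap'^{-1}$ and $\lambda_j$ represent $a'$, $b'$ and the longitudes, and
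\begin{equation}\label{eq:sphere}
pbp^{-1}\cdot p'ap'^{-1}=[\lambda_1,y_1]^{\pm1}\cdots[\lambda_n,y_n]^{\pm1}\,ab\quad\text{in }\Phi .
\end{equation}
All the signs are the same. The first assertion also holds for $B_2$.
\end{lem}

\begin{proof}
As in~\cite[Section~2]{Cha}, drill out disjoint arcs joining the closed components to the side $\partial D^2\times[0,1]$ of $S$. The resulting exterior has $H_2=0$, and its $H_1$ is free on $a,b,y_1,\ldots,y_n$. By Stallings' theorem, its group has the same nilpotent quotients as the free group on these elements. It maps onto $\pi_1(B_1-L)$.

Base the $j$-th meridian and longitude along the $j$-th drilled arc. The meridian of that arc bounds a punctured torus in the boundary of the exterior, so it equals $[\lambda_j,y_j]^{\pm1}$. The sign is the intersection number of longitude and meridian, up to a fixed convention, and does not depend on $j$. Equation~\eqref{eq:sphere} is the relation given by the punctured side of $S$.
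\end{proof}

Assume for now that $B_2$ contains no closed component, and put $T=L\cap B_2$. Let $\Gamma=\Gamma(x,y_1,\ldots,y_n)$, where $x=a$, with $X_0=\log x$ and $Y_j=\log y_j$. In each nilpotent quotient of the link group we have $a'=\varphi_T(a)$, that is,
\begin{equation}\label{eq:fixed}
b=p^{-1}\varphi_T(a)\,p .
\end{equation}
The right side is a conjugate of $x$. Hence changing $b$ modulo $\Gamma_i$ changes it only modulo $\Gamma_{i+1}$. So~\eqref{eq:fixed} has a unique solution $b_T\in\Gamma$, which is found by iteration and lies in the closure of the free group. The same uniqueness holds in nilpotent quotients of the link group, so $b_T$ represents $b$ there. Consequently
\[
w_j(T)=\lambda_j(x,b_T,y_1,\ldots,y_n)
\]
represents the longitude of the $j$-th closed component of $L$. The corresponding element for $L^*$ is $w_j(T^\tau)$.

\begin{lem}\label{lem:self}
If $\varphi_{T^\tau}=\varphi_T$ or $b_T=x$, then $w_j(T^\tau)=w_j(T)$ for all $j$. Otherwise, the leading term of $xb_T^{-1}$ has the form $[X_0,g]$. Let $e$ be its degree, and let $t$ and $d$ be as in~\eqref{eq:defect}.
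\begin{enumerate}
\item $w_j(T^\tau)\equiv w_j(T)$ modulo $\Gamma_{d-e+1}$.
\item The element $\theta=t(X_0,[X_0,g])$ is nonzero. If $\nu(L)>e$, then
\[
w_j(T^\tau)\equiv\exp(\pm\partial_{Y_j}\theta)\,w_j(T)\quad\text{modulo }\Gamma_d,
\]
with a sign independent of $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Every Artin automorphism becomes trivial when $a$ is set equal to $b$. So in the first two cases $b_T$ also solves~\eqref{eq:fixed} for $T^\tau$, and the first assertion follows.

Otherwise write $b_T=\gamma x\gamma^{-1}$. After multiplying $\gamma$ on the right by a power of $x$, we may assume that its leading term $g$ is not a multiple of $X_0$. Then $xb_T^{-1}$ has leading term $[X_0,g]$, and $\deg g=e-1$. The substitution $(a,b)\mapsto(x,b_T)$ sends elements of $e$-degree at least $i$ to elements of degree at least $i$. On lowest parts it is $(X,U)\mapsto(X_0,[X_0,g])$.

We use the following form of the Shirshov--Witt theorem~\cite[Chapter~2]{Reu}. Homogeneous elements of a free Lie algebra, none of which lies in the subalgebra generated by the others, generate a subalgebra freely. It shows that the image $\Omega$ of $[\partial_Ut,X]$ is nonzero. Its degree is $i=d-e+1$.

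By~\eqref{eq:defect}, one step of the iteration~\eqref{eq:fixed} for $T^\tau$ takes $b_T$ to $\exp(\Omega)b_T$ modulo $\Gamma_{i+1}$. Later steps change nothing modulo $\Gamma_{i+1}$. Therefore
\begin{equation}\label{eq:newb}
b_{T^\tau}\equiv\exp(\Omega)\,b_T\quad\text{modulo }\Gamma_{i+1},
\end{equation}
which proves (1).

For $\omega\in\Phi$, let $\D\omega\in\cU$ be the Fox derivative with respect to $b$, evaluated at $(x,b_T,y_1,\ldots,y_n)$. If $W$ has degree at least $i$, then replacing $b_T$ by $\exp(W)b_T$ multiplies the value of $\omega$ on the left by $\exp(\D\omega\cdot W)$ modulo $\Gamma_{2i}$. This follows from the product rule, since $\Gamma_i/\Gamma_{2i}$ is abelian. So we need the lowest part of $\D\lambda_j$.

Write $g=X_0g_0+\sum_jY_jg_j$ with $g_j\in\cU$. We claim that if $\nu(L)>e$, then
\begin{equation}\label{eq:fox}
\D\lambda_j=\pm g_j+(\text{terms of degree at least }e-1),
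\end{equation}
with a sign independent of $j$. To see this, evaluate all elements of $\Phi$ at the point above, and write $a'=pbp^{-1}$ and $b'=p'ap'^{-1}$. We have $\lambda_j\in\Gamma_e$ by hypothesis, and $a'=\varphi_T(a)\equiv x$ modulo $\Gamma_{e+1}$. By~\eqref{eq:sphere}, $b'\equiv x$ modulo $\Gamma_e$.

Let $\fK$ be the sum of $X_0\cU$ and the space of series of degree at least $e$. The derivative of the left side of~\eqref{eq:sphere} is
\[
(1-a')\D p+p+a'(1-b')\D p'\equiv p\quad\text{modulo }\fK .
\]
The derivative of the right side is congruent to $1\pm\sum(1-y_j)\D\lambda_j$. On the other hand, $p\gamma$ commutes with $x$ modulo $\Gamma_{e+1}$, since it conjugates $x$ to $a'$. So $p\gamma$ is a rational power of $x$ modulo $\Gamma_e$, and $p\equiv\gamma^{-1}\equiv1-g$ modulo $\fK$. Hence
\[
\textstyle\sum_jY_jg_j\equiv\pm\sum_j(y_j-1)\D\lambda_j\quad\text{modulo }\fK .
\]
Comparing the terms which begin with $Y_j$ proves~\eqref{eq:fox}.

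By~\eqref{eq:d} we have $2i\ge d$. Thus~\eqref{eq:newb} and~\eqref{eq:fox} give
\[
w_j(T^\tau)\equiv\exp(\pm g_j\cdot\Omega)\,w_j(T)\quad\text{modulo }\Gamma_d,
\]
where $g_j\cdot\Omega$ has degree $(e-2)+i=d-1$.

It remains to identify $g_j\cdot\Omega$. Write $g=g^0X_0+\sum g^jY_j$. Since $g^\dagger=-g$, we have $(g^j)^\dagger=g_j$. By the chain rule and~\eqref{eq:adjoint}, moving $Y_j$ in the direction $V$ changes $\theta$ by
\[
\tr\big([X_0,g^j\cdot V]\,\partial_Ut\big)=\tr\big((g^j\cdot V)\,\Omega\big)=\tr\big(V(g_j\cdot\Omega)\big),
\]
where $\partial_Ut$ is evaluated at $(X_0,[X_0,g])$. So $\partial_{Y_j}\theta=g_j\cdot\Omega$.

Finally, $g$ involves some $Y_j$, and then $g^j$ and $g_j$ are nonzero. We apply a theorem of Labute~\cite{Lab}. If $\mathfrak r$ is the ideal generated by a nonzero homogeneous element $\Omega$ of a free Lie algebra over a field, then $\mathfrak r/[\mathfrak r,\mathfrak r]$ is free on $\Omega$ over the enveloping algebra of the quotient by $\mathfrak r$. Hence a nonzero element of degree less than $\deg\Omega$ cannot annihilate $\Omega$. Since $\deg g_j=e-2<i$, we get $g_j\cdot\Omega\ne0$, and so $\theta\ne0$.
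\end{proof}

Theorem~\ref{thm:eight} for self-mutation follows. For a two-component link we may name the balls so that $B_2$ contains no closed component. By~\eqref{eq:d}, $d-e+1\ge2e+4\ge8$. So $w_1(T)$ and $w_1(T^\tau)$ have the same Magnus coefficients through degree $7$. An index which involves the closed component can be rotated to end with it, and all other indices give zero. The indeterminacies are determined by the invariants of lower weight. By induction, all invariants of weight at most $8$ agree.

Next, still with no closed component in $B_2$, suppose that $\nu(L)>q=\nu(L^*)$. Every $w_j(T)$ lies in $\Gamma_q$ and every $w_j(T^\tau)$ lies in $\Gamma_{q-1}$. By cyclic symmetry, some $w_j(T^\tau)$ is not in $\Gamma_q$. So we are in the second case of Lemma~\ref{lem:self}, and part (1) gives $q>d-e+1>e$. Part (2) now applies. It shows that $q=d$ and that $\theta(L^*)$ has the same $Y_j$-derivatives as $\pm\theta$. Since $\cT$ vanishes in one variable above degree two,
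\begin{equation}\label{eq:theta}
\theta(L^*)=\pm t(X_0,[X_0,g]).
\end{equation}
If $\nu(L)=\infty$, then all $w_j(T)=1$. In that case Lemma~\ref{lem:self} shows that $\nu(L^*)=\infty$ exactly when $\varphi_{T^\tau}=\varphi_T$ or $b_T=x$. This is the first part of Theorem~\ref{thm:criterion}.

We now allow closed components in both balls.

\begin{lem}\label{lem:reduce}
If $L^*$ is a self-mutant of $L$ with $\nu(L)>q=\nu(L^*)$, then for one of the two balls, $\theta(L^*)$ involves none of the closed components in that ball.
\end{lem}

\begin{proof}
Let $G$ and $G^*$ be the groups of $L$ and $L^*$, and put $H_i=\pi_1(B_i-L)$. Choose meridians $x=a$, $y_j\in H_1$ and $z_k\in H_2$ as in Lemma~\ref{lem:tangle}, and put $Z_k=\log z_k$. Let $\Gamma=\Gamma(x,y,z)$, and let $\rho\colon G\to\Gamma/\Gamma_{q+1}$ send these meridians to the generators. Let $e\le q+1$ be maximal such that $\rho(a)\equiv\rho(b)$ modulo $\Gamma_e$. Then $e\ge2$.

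Modulo $\Gamma_e$, the image of $H_1$ lies in $\Gamma(x,y)$ and the image of $H_2$ lies in $\Gamma(x,z)$. So $\pi_1(S-L)$ maps into their intersection $\Gamma(x)$, and all four meridians map to $x$. The mutation preserves this homomorphism or inverts it. Compose $\rho|H_2$ with $x\mapsto x^{\pm1}$ accordingly. The two restrictions then fit together to give a homomorphism $G^*\to\Gamma/\Gamma_e$ which sends meridians to the generators. Hence $\nu(L^*)\ge e$, so that $e\le q$. It also follows that $G^*/G^*_e$ embeds in $\Gamma/\Gamma_e$. Thus $ab^{-1}$ lies in $G^*_e$, whether it is regarded as an element of $H_1$ or of $H_2$.

Let $U_0$ be the leading term of $\rho(ab^{-1})$. It has degree $e\ge2$. So it cannot lie both in the subalgebra generated by $X_0$ and the $Y_j$ and in the one generated by $X_0$ and the $Z_k$. By symmetry, suppose that it is not in the second. Then $X_0$, $U_0$ and the $Z_k$ generate a subalgebra freely.

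Filter $\Gamma(a,b,z)$ by giving $A$ and the $Z_k$ degree $1$, and $A-B$ degree $e$. Its map to $\Gamma/\Gamma_{q+1}$ respects the filtrations and is injective on the graded pieces of degree at most $q$. The longitude of each $z_k$ is represented by an element of $\Gamma(a,b,z)$ which maps into $\Gamma_q$. That element therefore has degree at least $q$. Since $ab^{-1}\in G^*_e$, the map $\Gamma(a,b,z)\to\widehat{G^*}$ also respects the filtrations. As $G^*/G^*_q$ is torsion free, the longitude of $z_k$ in $L^*$ lies in $G^*_q$. So $\partial_{Z_k}\theta(L^*)=0$ for all $k$.
\end{proof}

Deleting the closed components in that ball does not change $\theta(L^*)$, and it reduces us to~\eqref{eq:theta}. Reversing a component replaces a variable by its negative, which preserves the form of~\eqref{eq:theta}. This proves Theorem~\ref{thm:values}(2) and the rest of Theorem~\ref{thm:criterion}.

For the converse in Theorem~\ref{thm:values}, let $\theta=t(X_0,[X_0,g])$ be nonzero and homogeneous, with $t\in\cT^\tau$. Put $e=\deg g+1$. We may take $t$ to be homogeneous for the $e$-degree. After rescaling $g$ and the variable $U$, we may also assume that $g$ is the leading term of an element $\gamma$ of the free group.

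Take an unlink, and choose small balls around two arcs of the component with meridian $x$. Join them by a tube along a path representing $\gamma$. This gives a cylinder $D^2\times[0,1]$ which meets the unlink in a trivial $2$-string link with meridians $a=x$ and $b=\gamma x\gamma^{-1}$. By Lemma~\ref{lem:weighted} and~\eqref{eq:realize}, there is a string link $T$ such that $\log\varphi_T$ has $e$-leading term a positive multiple of $t$. Replace the trivial string link by $T\overline T$, with $T$ in the lower half $B_2$ of the cylinder, and call the result $L$.

The usual symmetric ribbon move for $T\overline T$ shows that $L$ is a ribbon link. Since $\varphi_{T\overline T}=1$, the standard homomorphism from the unlink group to $\Gamma$, restricted to the outside of the cylinder, extends over the exterior of $L$. So $ab^{-1}$ still has leading term $[X_0,g]$. By Lemmas~\ref{lem:weighted} and~\ref{lem:self}, rotating $B_2$ by $\tau$ gives a self-mutant for which $\theta(L^*)$ is a nonzero multiple of $\theta$. This completes the proof of Theorem~\ref{thm:values}.

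The weights which occur for self-mutation are therefore the numbers $j+ek$, where $e\ge2$ and $\cT_{j,k}$ is a nonzero summand of some $\cT^\tau$. By Lemma~\ref{lem:dim} they are at least $9$. The value $10$ would require $(j,k,e)=(4,3,2)$, which the same lemma excludes. Taking $\tau=F$, $k=3$ and $g=Y_1$ gives the weights $j+6$ for $j=3$ and all $j\ge5$. These are $9$ and all $q\ge11$. Together with Section~\ref{sec:bi}, this proves Theorem~\ref{thm:main}.

\section{Mutation on boundary links}\label{sec:boundary}

We first prove Theorem~\ref{thm:boundary}(1). Let $V$ be a union of disjoint Seifert surfaces for $L$, transverse to $S$. Reading intersections with $V$ gives an epimorphism $f$ from the link group to the free group $\Pi$ of rank $m$. Let $E_i$ be the part of the link exterior in $B_i$, and put $P=E_1\cap E_2$.

The intersection $V\cap P$ consists of circles and two arcs. Choose one of the arcs and call it $\alpha$. It joins a point where $L$ enters $B_2$ to a point where $L$ leaves $B_2$. We may name the balls so that these two points are joined by an arc of $L\cap B_2$. For bi-mutation this holds in both balls. For self-mutation it holds in one of them, because the two tangles realize the two ways of pairing entering points with leaving points.

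Let $N\subset P$ be a thin neighborhood of the union of $\alpha$ and the two boundary circles that it meets. Its frontier $c$ is disjoint from $V$, and we put the base point on $c$. The quotient $K$ of $\pi_1(P)$ by the normal closure of $c$ is free on two meridians, $u$ outside $N$ and $v$ inside $N$. The restriction of $f$ to $\pi_1(P)$ factors through $K$.

The groups $\Lambda_i=f(\pi_1(E_i))$ are free of finite ranks $r_i$, and together they generate $\Pi$. The element $f(u)$ generates a free factor of $\Pi$. By the Kurosh theorem it generates a free factor of each $\Lambda_i$. Hence $\Lambda_1*_{\langle f(u)\rangle}\Lambda_2$ is free of rank $r_1+r_2-1$. It maps onto $\Pi$, so $r_1+r_2-1\ge m$.

Suppose that equality holds. Free groups of finite rank are Hopfian, so the amalgam is $\Pi$ and $\Lambda_1\cap\Lambda_2=\langle f(u)\rangle$. All four oriented meridians on $P$ then map to $f(u)$, and the mutation preserves or inverts $f|\pi_1(P)$. So the group of $L^*$ maps onto the amalgam of $\Lambda_1$ and $\Lambda_2$ along $f(u)\mapsto f(u)^{\pm1}$, which is again free of rank $m$. Thus $L^*$ is a homology boundary link, and we add a split unknot.

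Suppose now that $r_1+r_2-1\ge m+1$. The arc $\alpha$ closes up along $L\cap B_2$ to a boundary circle of $V\cap E_2$. Let $C$ be a collar of this circle in $V\cap E_2$, and let $J$ be the other boundary circle of $C$. Label $C$ with a new letter $\omega$, and keep the old labels on the rest of $V$. Reading intersections gives
\[
f'\colon\pi_1(E_2-J)\longrightarrow\Pi*\langle\omega\rangle,\qquad f'(c)=1,\quad f'(u)=f(u),\quad f'(v)=\omega^{\pm1}.
\]
The domain is generated by $v$ and by loops in $E_2-C$, and the inclusion of $E_2-C$ in $E_2$ is a homotopy equivalence. So the image of $f'$ is $\Lambda_2'=\Lambda_2*\langle\omega\rangle$, and $f'$ identifies $K$ with a free factor of $\Lambda_2'$.

Each of the three mutating involutions preserves the isotopy class of every essential nonperipheral simple closed curve in $P$, and in particular that of $c$. So after regluing, the homomorphism $\pi_1(P)\to\Lambda_1$ still factors through $K$. By van Kampen's theorem, the group of $L^*\cup J$ maps onto the pushout of $\Lambda_1\leftarrow K\to\Lambda_2'$. Since $K$ is a free factor of rank two, this pushout is free of rank $r_1+(r_2+1)-2\ge m+1$. Hence $L^*\cup J$ is a homology boundary link. This proves (1).

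For (2), let $T$ be the tangle formed by two adjacent columns of a pretzel diagram, with $2$ and $3$ half twists. It is a $2$-string link. Its double, the closure of $T\overline T$, is the ribbon link $L=P(2,3,-3,-2)$. The operation $F$ interchanges the two columns, so the positive mutant $L^*$ is $P(3,2,-3,-2)=P(2,3,-2,-3)$.

At one end of the diagram, the two columns have the pairs of meridians $(a,u^{-1})$ and $(u,b)$. Each crossing replaces a pair $(l,l')$ by $(ll'l^{-1},l)$. Following the columns to the other end, we find
\[
\pi_1(D^2\times[0,1]-T)=\langle a,b,u\mid aua^{-1}=(ubu)\,b\,(ubu)^{-1}\rangle,
\]
with $b'=(ub)u(ub)^{-1}$ and $a'b'=ab$. Put $v=(ubu)^{-1}a$. Then
\[
b=vuv^{-1},\qquad a=ubuv,
\]
and the group is free on $u$ and $v$. Folding the double onto $T$ maps the group of $L$ onto this free group. So $L$ is a homology boundary link.

To compare $\varphi_T$ with $\varphi_{T^F}$, we use the determinant of the Gassner representation, as in~\cite{KLW}. Let $\mathcal J_T(x,y)$ be the determinant of the Fox Jacobian of $\varphi_T$, abelianized by $a\mapsto x$ and $b\mapsto y$. By the chain rule it is multiplicative, and $\mathcal J_{T^F}(x,y)=\mathcal J_T(y,x)$. The abelianization sends $u$ to $y$ and $v$ to $xy^{-3}$. With $\delta=(1-y)(1+y^2)$, differentiation of the words above gives
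\[
\det\frac{\partial(a,b)}{\partial(u,v)}=\delta-x,\qquad
\det\frac{\partial(a',b')}{\partial(u,v)}=-y^3-x\delta,\qquad
\mathcal J_T=\frac{y^3+x\delta}{x-\delta}.
\]
Writing $z=y-2+y^{-1}$, we obtain
\[
\frac{\partial}{\partial x}\log\frac{\mathcal J_T(x,y)}{\mathcal J_T(y,x)}\bigg|_{x=1}
=-\frac{1+3z+z^2}{1+z}+(1+2z)=\frac{z^2}{1+z}.
\]
This vanishes to order exactly four at $y=1$. So $\mathcal J_T$ and $\mathcal J_{T^F}$ differ in degree at most five in $x-1$ and $y-1$. Consequently $\varphi_T$ and $\varphi_{T^F}$ differ modulo $\Gamma_7$. By Lemma~\ref{lem:bi}, $\nu(L^*)\le6$, and Theorem~\ref{thm:main} gives $\nu(L^*)=6$. This completes the proof of Theorem~\ref{thm:boundary}.

\end{document}
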